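\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{thmA}{Theorem~\ref{th:main}}
\newtheorem*{thmB}{Corollary~\ref{co:artinian}}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\kos}[2]{{#1}/\!\!/{#2}}
\newcommand{\one}{\mathbf 1}
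\newcommand{\sfD}{\mathsf D}
\newcommand{\sfI}{\mathsf I}
\newcommand{\sfK}{\mathsf K}
\newcommand{\sfS}{\mathsf S}
\newcommand{\sfT}{\mathsf T}
\newcommand{\mcN}{\mathcal N}
\newcommand{\mcV}{\mathcal V}
\newcommand{\mcX}{\mathcal X}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}

\title[Complete intersections with a group scheme action]{Thick subcategories for complete intersections\\ with a finite group scheme action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A finite group scheme $G$ in positive characteristic acts on a complete
intersection $R$, cut out of a smooth algebra by an equivariant section of a
vector bundle. The thick submodules of the bounded derived category of the skew
group algebra of $R$ and $G$ are classified by cohomological support. This is a
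common generalisation of the classification theorems for finite group schemes
and for complete intersections of this kind.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Cohomological support classifies thick subcategories in two large families of
examples. One consists of complete intersections, by work of Stevenson
\cite{St} and, in the artinian case, Carlson and Iyengar \cite{CI}. The other
consists of finite group schemes, where thick tensor ideals were determined in
\cite{BCR,FP,BIKP}. The two families meet in the skew group algebras $R\#kG$,
where a finite group scheme $G$ acts on a complete intersection $R$. Their
modules are the coherent sheaves on the stack $[\Spec R/G]$. When $G$ is not
linearly reductive, these are the non-tame complete intersection stacks to
whose cohomology Negron \cite{Ne} drew attention. In this paper we solve the
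classification problem for those that are zero loci of equivariant sections.

To our knowledge only special cases have been treated. Lau \cite{Lau} classified
the thick ideals of \emph{perfect} complexes when $G$ is a constant group.
Lattices for group schemes that act trivially on the coefficient ring are
covered by \cite{BBIKP}. Friedlander and Negron \cite{FN} treated the case where
$R$ is the coordinate algebra of $G$, and $G$ is a Frobenius kernel in a group
with a quasi-logarithm. Here $G$ is arbitrary, it may act non-trivially, $R$ may
have any dimension, and all bounded complexes are allowed.

Fix a field $k$ of characteristic $p>0$, a finite group scheme $G$ over $k$, and
a smooth $k$-algebra $Q$ with $G$-action. A \emph{bundle} is a finitely
generated projective $Q$-module with a compatible $G$-action. Let $\mcN$ be a
bundle and $s\colon\mcN\to Q$ an equivariant map whose Koszul complex resolves
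$R=Q/s(\mcN)$. Write $\sfD(R,G)$ for the bounded derived category of finitely
generated $R\#kG$-modules. A thick subcategory is a \emph{submodule} if it is
closed under $\mcV\otimes_Q-$ for every bundle $\mcV$, and $\langle N\rangle$
denotes the submodule generated by $N$. Set
\[
H=H^*(G,\Sym_Q\mcN^\vee),\qquad\text{with $\mcN^\vee=\Hom_Q(\mcN,Q)$ in degree two.}
\]
This noetherian graded commutative ring acts on $\sfD(R,G)$. The \emph{support}
of $M$ is the set of homogeneous primes of $H$ in the support of
$\Ext^*(M,M)$. Let $\mcX$ be the union of all supports.

\begin{thmA}
For any objects $M,N$ in $\sfD(R,G)$, the $H$-module $\Ext^*(N,M)$ is finitely
generated, and
\begin{gather*}
M\in\langle N\rangle\quad\iff\quad\supp M\subseteq\supp N,\\
\supp M\cap\supp N=\bigcup_{\mcV}\Supp_H\Ext^*(\mcV\otimes_QN,M),
\end{gather*}
where $\mcV$ runs through the bundles. Support induces a bijection between the
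submodules of $\sfD(R,G)$ and the specialisation closed subsets of $\mcX$.
\end{thmA}

The symmetry of eventual vanishing of $\Ext$, found by Avramov and Buchweitz
\cite{AB} for complete intersections, extends as a consequence; see
Corollary~\ref{co:symmetry}. For artinian rings the statement becomes simpler.

\begin{thmB}
Let $U$ be a finite dimensional $G$-module and $E\subseteq\Sym U$ a
$G$-submodule spanned by a regular sequence that generates a $(U)$-primary
ideal. Set $R=\Sym U/(E)$. The thick subcategories of $\sfD(R,G)$ closed under
tensoring with finite dimensional $G$-modules correspond bijectively to the
specialisation closed subsets of the support of $k$ in $\Spec H^*(G,\Sym E^*)$.
When $G$ is unipotent, this classifies all thick subcategories.
\end{thmB}

The proof has three steps. We first treat smooth algebras, by passing to the
stabilisers of geometric points. The noetherian induction used there is
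Thomason's \cite{Th}, and the fibrewise strategy is Lau's \cite{Lau}. Next we
treat the derived zero locus of the \emph{zero} section of $\mcN$, whose derived
category $\sfS$ is a rigid tensor triangulated category. For this we map $\sfS$
faithfully to the derived category of a smooth algebra with an action of
$G\times\alpha_p$. Finally, $\sfS$ acts on $\sfD(R,G)$, and $M\otimes_QN^\vee$
lies in $\sfS$ for all $M$ and $N$. This way of cancelling the section is
modelled on Hirano's work \cite{Hi} on matrix factorisations. Modules over
Koszul complexes and exterior algebras are used in a similar spirit in
\cite{AB2,LP}.

The existence of the section $s$ is a real hypothesis. We do not obtain a
classification for complete intersections without one. In particular, the
problem of support for Drinfeld doubles of arbitrary finite group schemes,
stated in \cite{Ne}, is not settled here; see Remark~\ref{re:limits}.

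\section{Support}

In this section we collect the facts about support that are needed later. For
support and Koszul objects in essentially small triangulated categories, see
\cite{BIK}. For a graded ring, $\Spec$ denotes the set of homogeneous primes,
and $V(\fa)$ the set of those containing $\fa$.

\subsection*{Rigid categories}
Let $\sfT$ be an essentially small rigid tensor triangulated category. Assume
that $H=\End^*(\one)$ is noetherian and that each $\Hom^*(X,Y)$ is finitely
generated over $H$. Set
\[
\Ann X=\ker(H\to\End^*(X)),\qquad \supp X=V(\Ann X)=\Supp_H\End^*(X).
\]
For each prime $\fp$, the objects whose support does not contain $\fp$ form a
thick ideal. We write $\langle Y\rangle$ for the thick ideal generated by $Y$.
Since $X$ is a retract of $X\otimes X^\vee\otimes X$, the objects $X$ and
$X\otimes X^\vee$ have the same support.

For a homogeneous ideal $\fa=(h_1,\dots,h_r)$, let $\kos X\fa$ be the tensor
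product of $X$ with the cones of the $h_i$. Then
\begin{equation}\label{eq:kos}
\supp(\kos X\fa)=\supp X\cap V(\fa).
\end{equation}
Indeed, $h^2$ annihilates $\kos Xh$, while a shift of $\End^*(X)/h$ embeds in
$\Hom^*(X,\kos Xh)$, so that Nakayama's lemma applies.

For any morphism $f$, the objects $Z$ with $f^{\otimes n}\otimes Z=0$ for
$n\gg0$ form a thick ideal. Let $\xi_Y\colon W\to\one$ be the fibre of the
coevaluation $\one\to Y\otimes Y^\vee$. Then $\xi_Y\otimes Y=0$ and
\begin{equation}\label{eq:nil}
X\in\langle Y\rangle\quad\iff\quad \xi_Y^{\otimes n}\otimes X=0\text{ for }n\gg0.
\end{equation}
For these facts see \cite[\S2]{Ba1} and \cite[\S2]{Ba2}.

We say that \emph{support classifies} $\sfT$ if $\supp X\subseteq\supp Y$
implies $X\in\langle Y\rangle$.

\begin{lemma}\label{le:tensor}
If support classifies $\sfT$, then $\supp(X\otimes Y)=\supp X\cap\supp Y$.
\end{lemma}

\begin{proof}
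The inclusion $\subseteq$ always holds. Set $\fa=\Ann Y$. Then $\kos\one\fa$
lies in $\langle Y\rangle$, so $\kos X\fa$ lies in $\langle X\otimes Y\rangle$.
Now apply \eqref{eq:kos}.
\end{proof}

\subsection*{Finite group schemes}
A \emph{$G$-algebra} is a finitely generated commutative $k$-algebra with
$G$-action. We use two known theorems. The first extends the theorem of
Friedlander and Suslin \cite{FS}; see \cite{vdK}.

\begin{theorem}\label{th:cfg}
For a $G$-algebra $B$, the ring $H^*(G,B)$ is a finitely generated $k$-algebra.
For a finitely generated $B\#kG$-module $M$, the $H^*(G,B)$-module $H^*(G,M)$ is
finitely generated. \qed
\end{theorem}

\begin{theorem}\label{th:bikp}
For any finite group scheme $\Gamma$ over a field $K$, support classifies the
bounded derived category $\sfD(K,\Gamma)$ of finite dimensional
$\Gamma$-modules.
\end{theorem}

\begin{proof}
For the stable category this is proved in \cite{BIKP}. It is the quotient of
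$\sfD(K,\Gamma)$ by the perfect complexes. These lie in $\langle Y\rangle$
whenever $Y\neq0$, because $K\Gamma\otimes Y$ is a non-zero sum of shifts of
$K\Gamma$.
\end{proof}

\section{Smooth algebras}

In this section $B$ is a smooth $G$-algebra, and we show that support classifies
$\sfD(B,G)$. Every finitely generated $B\#kG$-module has a finite resolution by
modules that are projective over $B$. Thus $\sfD(B,G)$ is a rigid tensor
triangulated category under the derived tensor product over $B$, and
$\Hom^*(X,Y)=H^*(G,X^\vee\otimes Y)$. The finiteness conditions of the previous
section hold by Theorem~\ref{th:cfg}.

\subsection*{Geometric points}
Set $C=B^G$. Then $B$ is finite over $C$, and the geometric fibres of
$\Spec B\to\Spec C$ are, as sets, the orbits; see \cite[III, \S2, no.~6]{DG}.

A \emph{geometric point} is a $k$-algebra map $x\colon B\to K$ to an
algebraically closed field. Let $G_x\subseteq G_K$ be its scheme-theoretic
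stabiliser. The derived fibre is a tensor functor
\[
\sfD(B,G)\longrightarrow\sfD(K,G_x),\qquad X\mapsto X_x,
\]
and it induces a ring homomorphism $\res_x\colon H^*(G,B)\to H^*(G_x,K)$. The
orbit $G_K/G_x$ is a closed subscheme of $\Spec B_K$, with coordinate ring
$O_x=B_K/J_x$. Taking the fibre at $x$ identifies the $G_K$-equivariant
$O_x$-modules with the $G_x$-modules. Hence, for a morphism $f$ in $\sfD(B,G)$,
\begin{equation}\label{eq:orbit}
f_x=0\quad\Longrightarrow\quad f_K\otimes O_x=0\ \text{ in }\sfD(B_K,G_K).
\end{equation}

\begin{lemma}\label{le:modules}
Let $\sfI$ be a thick ideal of $\sfD(B,G)$, and let $J_1,\dots,J_r$ be
$G$-stable ideals with each $B/J_i$ in $\sfI$. Then $\sfI$ contains every object
whose cohomology is annihilated by a power of $J_1\cdots J_r$.
\end{lemma}

\begin{proof}
Such an object is an iterated extension of shifts of modules $M$, each
annihilated by some $J_i$. The composite $M\to B/J_i\otimes M\to
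H^0(B/J_i\otimes M)=M$ is the identity, so $M$ lies in $\sfI$.
\end{proof}

\begin{proposition}\label{pr:points}
If $X_x\in\langle Y_x\rangle$ for every geometric point $x$, then
$X\in\langle Y\rangle$.
\end{proposition}

\begin{proof}
Set $f_n=\xi_Y^{\otimes n}\otimes X\colon U_n\to X$. By \eqref{eq:nil} the thick
ideal
\[
\sfI=\{Z\mid X\otimes Z\in\langle Y\rangle\}
\]
consists of the objects $Z$ with $f_n\otimes Z=0$ for $n\gg0$. Suppose that
$B\notin\sfI$, and choose a $G$-stable ideal $J$ maximal with the property that
$\bar B=B/J$ is not in $\sfI$.

Let $c\in C\setminus J$. Then $\bar B/c\bar B$ is in $\sfI$. Since
$c\bar B\cong B/(J:c)$ cannot also be in $\sfI$, we have $(J:c)=J$. Thus $c$ is
a non-zero-divisor on $\bar B$, and $\fq=J\cap C$ is prime.

Let $K$ be an algebraic closure of the fraction field of $C/\fq$, and set
$F=K\otimes_C\bar B$. This is a finite dimensional equivariant quotient of
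$B_K$. It is annihilated by a power of the product of the ideals $J_x$, where
$x$ runs through the $K$-points of $F$. By the hypothesis and
\eqref{eq:orbit}, we have $(f_n)_K\otimes O_x=0$ for $n\gg0$. So
Lemma~\ref{le:modules}, applied to $B_K$, gives an $n$ with
$(f_n)_K\otimes F=0$.

Let $\bar f_n$ be the composite $U_n\to X\to X\otimes\bar B$. Represent
$U_n^\vee\otimes X$ by a bounded equivariant complex $L$ of projective
$B$-modules. Then $\bar f_n$ is an element of $H^0(G,L\otimes_B\bar B)$, and
flat base change gives
\[
K\otimes_{C/\fq}H^0(G,L\otimes_B\bar B)\cong H^0(G_K,L\otimes_BF).
\]
The image of $\bar f_n$ on the right factors through $(f_n)_K\otimes F$, so it is
zero. Therefore $c\bar f_n=0$ for some $c\in C\setminus J$.

The morphism $f_n\otimes\bar B$ is the composite of $\bar f_n\otimes\bar B$ with
the map induced by the multiplication $\bar B\otimes\bar B\to\bar B$. Hence it is
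annihilated by $c$, and so factors through
$\Sigma^{-1}X\otimes\bar B/c\bar B$. As $\bar B/c\bar B$ is in $\sfI$, some
$\xi_Y^{\otimes m}$ vanishes on this object. Thus $f_{m+n}\otimes\bar B=0$,
which contradicts the choice of $J$.
\end{proof}

\subsection*{The support of a fibre}
Lemmas of the following kind go back to van der Kallen; we include a proof.

\begin{lemma}\label{le:power}
Let $J$ be a $G$-stable ideal of $B$. Each class of even degree in $H^*(G,B/J)$
has a power that lifts to $H^*(G,B)$.
\end{lemma}

\begin{proof}
For $n\ge1$ the connecting map of the square zero extension
$B/J^{n+1}\to B/J^n$ is a derivation, so it annihilates $p$th powers of even
classes. Thus for each $m$, a power of the given class lifts to
$H^*(G,B/J^m)$.

Set $L_n=\ker(H^*(G,J^n)\to H^*(G,B))$. By Theorem~\ref{th:cfg}, applied to the
Rees algebra, the ring $\bigoplus_{n\ge0}H^*(G,J^n)$ is noetherian. Its ideal
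$\bigoplus_nL_n$ is therefore generated by the $L_i$ with $i<m$, for some
$m\ge1$. An element of $L_m$ is then a sum of products $al$, with $l\in L_i$ and
$a\in H^*(G,J^{m-i})$. The image of $al$ in $H^*(G,J)$ is the product of the
images of $a$ in $H^*(G,J)$ and of $l$ in $H^*(G,B)$, so it is zero.

If a class in $H^*(G,B/J)$ lifts to $H^*(G,B/J^m)$, then its boundary in
$H^*(G,J)$ comes from $L_m$. Hence the boundary vanishes, and the class lifts to
$H^*(G,B)$.
\end{proof}

\begin{proposition}\label{pr:fibre}
Let $x$ be a geometric point and $\fq\in\Spec H^*(G_x,K)$. Then $\fq$ is in
$\supp X_x$ if and only if $\fp=\res_x^{-1}(\fq)$ is in $\supp X$.
\end{proposition}

\begin{proof}
One implication holds because $\res_x$ maps $\Ann X$ into $\Ann X_x$. For the
other, we may assume $k=K$, since $\Ann X_K=K\otimes_k\Ann X$.

Suppose that $\fq\notin\supp X_x$, and pick a class of even degree in
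$\Ann X_x\setminus\fq$. The map $\res_x$ is induced by $B\to O_x$, under the
identification $H^*(G,O_x)=H^*(G_x,k)$. By Lemma~\ref{le:power}, some power of
our class has the form $\res_x(h)$. Then $h\notin\fp$, and $h$ annihilates
$X\otimes O_x$ by \eqref{eq:orbit}. So $O_x$ belongs to the thick ideal
\[
\sfI=\{Z\mid\fp\notin\supp(X\otimes Z)\}.
\]
Let $\fa$ be the kernel of $x$ on $C=H^0(G,B)$; note that $\fa\subseteq\fp$. The
cohomology of the Koszul complex $\kos B\fa$ is supported on the orbit of $x$.
Thus $\kos B\fa$ is in $\sfI$, by Lemma~\ref{le:modules}. Now \eqref{eq:kos}
shows that $\fp\notin\supp X$.
\end{proof}

\begin{theorem}\label{th:smooth}
Support classifies $\sfD(B,G)$.
\end{theorem}

\begin{proof}
If $\supp X\subseteq\supp Y$, then $\supp X_x\subseteq\supp Y_x$ for every $x$,
by Proposition~\ref{pr:fibre}. Apply Theorem~\ref{th:bikp} and
Proposition~\ref{pr:points}.
\end{proof}

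\section{Koszul algebras}

We return to the smooth $G$-algebra $Q$ and the bundle $\mcN$. In this section
we consider the derived zero loci of all equivariant sections together, and
classify the thick ideals for the zero section.

\subsection*{Adding sections}
For an equivariant $Q$-linear map $s\colon\mcN\to Q$, not necessarily regular,
let $A_s$ be the exterior algebra $\bigwedge_Q\mcN$. It is a dg algebra, with
$\mcN$ in cohomological degree $-1$ and differential induced by $s$. Let
$\sfK(s)$ be the derived category of dg $A_s\#kG$-modules whose total cohomology
is finitely generated over $Q$.

\begin{lemma}\label{le:model}
Each object of $\sfK(s)$ is isomorphic to a dg module that is a bounded complex
of bundles.
\end{lemma}

\begin{proof}
Take a semi-free resolution $F$ that is bounded above and finitely generated in
each degree. Since $A_s$ lives in non-positive degrees, $F^{<-m}+d(F^{-m-1})$ is
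a dg submodule. For $m\gg0$ it is acyclic, and the quotient consists of bundles
because $Q$ has finite global dimension.
\end{proof}

The map $n\mapsto n\otimes1+1\otimes n$ on $\mcN$ extends to an equivariant
homomorphism of dg algebras $A_{s+s'}\to A_s\otimes_QA_{s'}$. So the derived
tensor product over $Q$ gives functors
\[
\otimes\colon\sfK(s)\times\sfK(s')\longrightarrow\sfK(s+s').
\]
They are exact in each variable, associative and symmetric, with unit
$\one=Q\in\sfK(0)$.

Let $N\in\sfK(s)$ be a bounded complex of bundles. Then $N^\vee=\Hom_Q(N,Q)$ is a
dg $A_{-s}$-module, where $n\in\mcN$ acts by
$\phi\mapsto-(-1)^{|\phi|}\phi\circ n$. The usual evaluation and coevaluation
are equivariant morphisms of dg $A_0$-modules. Thus $N^\vee\in\sfK(-s)$ is a dual
of $N$. In particular,
\[
\sfS=\sfK(0)
\]
is a rigid tensor triangulated category that acts on each $\sfK(s)$, and
\begin{equation}\label{eq:adj}
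\Hom^*_{\sfK(s)}(P\otimes N,M)\cong\Hom^*_\sfS(P,M\otimes N^\vee)
\end{equation}
for $P\in\sfS$ and $M,N\in\sfK(s)$.

We view bundles as objects of $\sfS$ on which $\mcN$ acts as zero. They generate
$\sfS$ as a thick subcategory: each object is an iterated extension of shifts of
its cohomology modules, and these have finite resolutions by bundles.

\subsection*{Cohomology}
Set $S=\Sym_Q\mcN^\vee$, with $\mcN^\vee$ in degree two, and let
$\sum_in_i\otimes\chi_i\in\mcN\otimes_Q\mcN^\vee$ be the canonical element. The
Tate resolution of $Q$ over $A_0$ is obtained by adjoining the divided power
algebra on $\mcN$, placed in degree $-2$. It is equivariant, and $S$ acts on it
by contraction. For $P\in\sfS$ as in Lemma~\ref{le:model} it yields
\begin{equation}\label{eq:tate}
\Hom^*_\sfS(\one,P)=H^*(G,P\otimes_QS),
\end{equation}
where $P\otimes_QS$ has differential $d+\sum_in_i\chi_i$. In particular,
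$\End^*_\sfS(\one)=H^*(G,S)=H$. By Theorem~\ref{th:cfg}, the ring $H$ is
noetherian and \eqref{eq:tate} is finitely generated over it when $P$ is a
bundle. Since bundles generate $\sfS$, all graded morphism groups in $\sfS$ are
finitely generated over $H$.

\subsection*{Passage to a smooth algebra}
Let $B$ be the algebra $\Sym_Q\mcN^\vee$ placed in degree zero. Write $x_i\in B$
for the element corresponding to $\chi_i$, and $B_j$ for the $j$th symmetric
power. Let $\alpha_p$ act trivially on $B$, so that $B$ is a smooth
$(G\times\alpha_p)$-algebra.

The group algebra of $\alpha_p$ is $k[t]/(t^p)$, with $t$ primitive. Consider the
dg Hopf algebra $\Lambda=k[t]\otimes\bigwedge(e)$, where $|e|=-1$, $de=t^p$, and
$t,e$ are primitive. The map $\Lambda\to k[t]/(t^p)$ is a quasi-isomorphism of dg
Hopf algebras. Restriction along it identifies $\sfD(B,G\times\alpha_p)$, as a
tensor triangulated category, with the derived category of dg
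$(B\otimes\Lambda)\#kG$-modules with finitely generated cohomology.

For $P\in\sfS$, let $t$ act on $B\otimes_QP$ as zero, and let $e$ act as the
invariant element $\sum_ix_in_i$. This element has square zero and anticommutes
with the differential. It is also primitive, so we obtain an exact tensor
functor
\[
\Phi\colon\sfS\longrightarrow\sfD(B,G\times\alpha_p).
\]
Recall that $H^*(\alpha_p,k)=k[v]\oplus k[v]\eta$ with $|v|=2$ and $|\eta|=1$.
Here $\eta^2=0$ when $p$ is odd and $\eta^2=v$ when $p=2$. Set
$H'=H^*(G\times\alpha_p,B)$.

\begin{lemma}\label{le:phi}
\begin{enumerate}
\item For $P,P'\in\sfS$, the $k[v]$-linear map induced by $\Phi$,
\[
\Hom^*_\sfS(P,P')\otimes_kk[v]\longrightarrow\Hom^*(\Phi P,\Phi P'),
\]
is injective. In particular, $H[v]$ is a subring of $H'$.
\item For each homogeneous $h\in H'$ there is an $n$ with $v^nh^p\in H[v]$.
\end{enumerate}
\end{lemma}

\begin{proof}
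(1) By rigidity we may assume $P=\one$. We also assume that $P'$ is a bounded
complex of bundles. A resolution of $k$ over $\Lambda$ is obtained by adjoining
an exterior variable $a$ with $da=t$, and a divided power variable $b$ with
$db=e-t^{p-1}a$. Since $t$ acts as zero on $\Phi P'$, this resolution gives
\[
\Hom^*(\one,\Phi P')=H^*(G,T)\oplus H^*(G,T)\eta,\qquad T=P'\otimes_QB[v],
\]
where $T$ has differential $d+\sum_in_ix_iv$.

Sending $t$ and $a$ to zero, and $e$ to $\sum_ix_in_i$, maps this resolution to
the base change to $B$ of the Tate resolution. So, in terms of \eqref{eq:tate},
the functor $\Phi$ induces the map $P'\otimes_QS\to T$ with $\chi_i\mapsto x_iv$.

The complex $T$ is bounded below. It is the direct sum of the equivariant
subcomplexes
\[
T_m=\bigoplus_{j\ge0,\ j+m\ge0}P'\otimes_QB_jv^{j+m},\qquad m\in\mathbb Z.
\]
For $m\ge0$, the map above followed by $v^m$ identifies a shift of
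$P'\otimes_QS$ with $T_m$. Thus the map in (1) is the inclusion of the direct
summand $\bigoplus_{m\ge0}H^*(G,T_m)$.

(2) We have $H'=H^*(G,B)\otimes H^*(\alpha_p,k)$, and graded commutativity gives
$h^p\in H^*(G,B)[v]$. By the proof of (1), the subring $H[v]$ is the sum of the
groups $H^*(G,B_j)v^i$ with $i\ge j$.
\end{proof}

\begin{theorem}\label{th:zero}
Support classifies $\sfS$.
\end{theorem}

\begin{proof}
Suppose that $\supp P\subseteq\supp P'$, and let $h\in\Ann\Phi P'$ be
homogeneous. By Lemma~\ref{le:phi}(2) we can write $v^nh^p=\sum_ih_iv^i$ with
$h_i\in H$. By part (1) of that lemma each $h_i$ annihilates $P'$, so it acts
nilpotently on $P$. Hence $vh$ acts nilpotently on $\Phi P$. This shows that
\[
\supp\Phi P\subseteq\supp\Phi P'\cup V(v).
\]
By Theorem~\ref{th:smooth}, the object $\Phi P$ lies in the thick ideal generated
by $\Phi P'$ and $\kos\one v$. The morphism $v\otimes\Phi(\xi_{P'})$ is tensor
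nilpotent on both of these, and so also on $\Phi P$. Thus
\[
v^n\,\Phi(\xi_{P'}^{\otimes n}\otimes P)=0\qquad\text{for }n\gg0.
\]
Lemma~\ref{le:phi}(1) now gives $\xi_{P'}^{\otimes n}\otimes P=0$. Therefore
$P\in\langle P'\rangle$, by \eqref{eq:nil}.
\end{proof}

\section{The classification}

In this section $s$ is regular, so that $A_s\to R$ is a quasi-isomorphism and
$\sfK(s)\simeq\sfD(R,G)$. The action of $\sfS$ defines the action of $H$ on
$\sfD(R,G)$. In degree zero it is multiplication by the elements of $Q^G$.

An element of $H$ annihilates $M$ if and only if it annihilates
$M\otimes M^\vee$, by \eqref{eq:adj}. Hence
\begin{equation}\label{eq:supp}
\supp M=\supp(M\otimes M^\vee),
\end{equation}
where the right hand side is computed in $\sfS$.

\begin{theorem}\label{th:main}
For any objects $M,N$ in $\sfD(R,G)$, the $H$-module $\Ext^*(N,M)$ is finitely
generated, and
\begin{gather*}
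M\in\langle N\rangle\quad\iff\quad\supp M\subseteq\supp N,\\
\supp M\cap\supp N=\bigcup_{\mcV}\Supp_H\Ext^*(\mcV\otimes_QN,M),
\end{gather*}
where $\mcV$ runs through the bundles. Support induces a bijection between the
submodules of $\sfD(R,G)$ and the specialisation closed subsets of $\mcX$.
\end{theorem}

\begin{proof}
Finite generation follows from \eqref{eq:adj}. The objects with support in a
given specialisation closed set form a submodule, and this gives the implication
from left to right.

Conversely, suppose that $\supp M\subseteq\supp N$. Since bundles generate
$\sfS$, every submodule is closed under the action of $\sfS$. Thus
\[
\sfI=\{P\in\sfS\mid P\otimes M\in\langle N\rangle\}
\]
is a thick ideal. It contains $N\otimes N^\vee$, because
\[
(N\otimes N^\vee)\otimes M\cong(M\otimes N^\vee)\otimes N
\qquad\text{and}\qquad M\otimes N^\vee\in\sfS.
\]
By \eqref{eq:supp} and Theorem~\ref{th:zero}, it also contains $M\otimes M^\vee$.
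As $M$ is a retract of $M\otimes M^\vee\otimes M$, we get $M\in\langle N\rangle$.

For the second formula, let $M$ and $N$ be arbitrary and set
$P=M\otimes N^\vee$. Then
$P\otimes P^\vee\cong(M\otimes M^\vee)\otimes(N\otimes N^\vee)$, so
$\supp P=\supp M\cap\supp N$ by Lemma~\ref{le:tensor}. Since bundles generate
$\sfS$, the set $\supp P$ is the union of the supports of the modules
$\Hom^*_\sfS(\mcV,P)$. Now apply \eqref{eq:adj}.

It remains to establish the bijection. Let $\mathsf C$ be a submodule, and
suppose that $\supp M$ is contained in the union of the supports of its objects.
The closed set $\supp M$ has finitely many generic points, so it lies in the
support of a single object of $\mathsf C$. Hence $M\in\mathsf C$, and
$\mathsf C$ is determined by its support. Finally, if $\fp\in\supp M$, then
$(\kos\one\fp)\otimes M$ has support $V(\fp)$, by \eqref{eq:kos} and
\eqref{eq:supp}. So every specialisation closed subset of $\mcX$ occurs.
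\end{proof}

\subsection*{Consequences}
Let $H^+$ be the ideal of elements of positive degree in $H$.

\begin{corollary}\label{co:symmetry}
The following conditions on $M,N\in\sfD(R,G)$ are equivalent:
\begin{enumerate}
\item For each bundle $\mcV$, one has $\Ext^n(\mcV\otimes_QN,M)=0$ for $n\gg0$.
\item For each bundle $\mcV$, one has $\Ext^n(\mcV\otimes_QM,N)=0$ for $n\gg0$.
\item $\supp M\cap\supp N\subseteq V(H^+)$.
\end{enumerate}
\end{corollary}

\begin{proof}
A finitely generated graded $H$-module vanishes in large degrees if and only if
its support is contained in $V(H^+)$.
\end{proof}

\begin{corollary}\label{co:artinian}
Let $U$ be a finite dimensional $G$-module and $E\subseteq\Sym U$ a
$G$-submodule spanned by a regular sequence that generates a $(U)$-primary
ideal. Set $R=\Sym U/(E)$. The thick subcategories of $\sfD(R,G)$ closed under
tensoring with finite dimensional $G$-modules correspond bijectively to the
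specialisation closed subsets of the support of $k$ in $\Spec H^*(G,\Sym E^*)$.
When $G$ is unipotent, this classifies all thick subcategories.
\end{corollary}

\begin{proof}
Take $Q=\Sym U$, $\fm=(U)$ and $\mcN=Q\otimes_kE$. Let $\mathsf C$ be a thick
subcategory closed under tensoring with finite dimensional $G$-modules. We show
that it is a submodule; the converse is clear.

Choose an ideal $\fa$ of $Q^G$ that generates an $\fm$-primary ideal of $Q$
contained in $(E)$. It acts as zero on $\sfD(R,G)$, so each $M\in\mathsf C$ is a
retract of $\kos Q\fa\otimes M$. For a bundle $\mcV$, the complex
$\mcV\otimes\kos Q\fa$ is an iterated extension of shifts of finite dimensional
$G$-modules $L$ annihilated by $\fm$. Each of these is resolved by the bundles
$Q\otimes_k\bigwedge^iU\otimes_kL$. Thus $\mcV\otimes\kos Q\fa\otimes M$ is in
$\mathsf C$, and so is its retract $\mcV\otimes M$.

The simple $R\#kG$-modules are the simple $G$-modules, so $\mcX=\supp k$. Write
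\[
H=H^*(G,\Sym E^*)\oplus\mathfrak b,\qquad
\mathfrak b=H^*(G,\fm\otimes_k\Sym E^*).
\]
By \eqref{eq:tate}, the ideal $\mathfrak b$ annihilates the unit map of the ring
object $Q/\fm$ in $\sfS$, and hence the object itself. The cohomology of
$k\otimes k^\vee$ is supported at $\fm$, so this object lies in
$\langle Q/\fm\rangle$. Therefore $\mcX$ is contained in
$V(\mathfrak b)=\Spec H^*(G,\Sym E^*)$, and Theorem~\ref{th:main} applies.

When $G$ is unipotent, $L\otimes_kM$ is an iterated extension of copies of $M$
for each finite dimensional $G$-module $L$.
\end{proof}

\section{Examples and limitations}

We close by describing the range of the hypotheses.

\begin{example}
Theorem~\ref{th:main} applies in each of the following situations, for any
finite group scheme $G$.

(1) $R$ defines a $G$-stable effective Cartier divisor in a smooth affine
$G$-scheme. Here $\mcN$ is the ideal of the divisor.

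(2) $R$ is a standard graded complete intersection defined by forms of a single
degree, and the action preserves the grading. The forms then span a
$G$-submodule.

(3) $R$ is the quotient of a smooth $G$-algebra by a regular sequence of
invariants.

(4) $R$ is the fibre over the origin of a flat equivariant map from a smooth
affine $G$-scheme to a representation of $G$.
\end{example}

\begin{remark}
It matters that the bundles are taken over $Q$ rather than over $R$. Let
$\alpha_p$ act trivially on $R=k[x]/(x^p)$, so that
$R\#k\alpha_p=k[x,t]/(x^p,t^p)$. By Corollary~\ref{co:artinian} and its proof,
every thick subcategory is a submodule. The quotients by $t$ and by $t-x$ are
both free of rank one over $R$, but their rank varieties are different lines. So
the submodule generated by the first is not closed under tensoring over $R$ with
the second.
\end{remark}

\begin{remark}\label{re:limits}
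Embed $G$ in a smooth affine group $\mathbb G$. The Drinfeld double of $G$ is
$k[G]\#kG$, and $G$ is the fibre of $\mathbb G\to\mathbb G/G$ over a fixed point.
Theorem~\ref{th:main} applies if that point is the zero locus of an equivariant
regular section. However, a fixed point of a smooth variety need not be such a
zero locus.

Let $p=2$, and let an involution $\sigma$ act on $Q=k[x,y,z]$ by exchanging $x$
and $y$ and sending $z$ to $z+xy$. Set $\fm=(x,y,z)$ and $U=\fm/\fm^2$. We claim
that the extension $\fm/\fm^3$ of $U$ by $\Sym^2U$ does not lift to an extension
of $U$ by $U\otimes U$.

Suppose that it does, and let $\tilde z$ lift $z$. Then $(1+\sigma)\tilde z$ is an
invariant tensor in $U\otimes U$, so the coefficient of $xy$ in its image in
$\Sym^2U$ is zero. But that image is $xy+(1+\sigma)q$ for some $q\in\Sym^2U$, and
there the coefficient of $xy$ is one. This proves the claim. An equivariant
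regular section $\mcN\to Q$ with image $\fm$ would provide the lift
$\mcN/\fm^2\mcN$, so no such section exists.

The claim also says that the extension
\[
0\longrightarrow{\textstyle\bigwedge^2}U\longrightarrow U\otimes U
\longrightarrow\fm/\fm^3\longrightarrow U\longrightarrow0
\]
is non-zero. Reducing the bar complex modulo terms of order three identifies it
with the Postnikov invariant of $k\otimes^{\mathrm L}_Qk$ that links
$\operatorname{Tor}_1$ and $\operatorname{Tor}_2$. So this complex is not
equivariantly formal. The formality assertion in \cite[Lemma~3.1]{Ne} therefore
needs a further hypothesis, and it cannot serve to extend Theorem~\ref{th:main}
to all Drinfeld doubles. No result of \cite{Ne} is used above.
\end{remark}

\end{document}
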